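# Multiparton Rescattering from Generalised Parton Distributions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Partonic rescattering in proton–proton collisions has so far been modelled as a sequence of on-shell collisions. This picture has been challenged on QCD grounds, but no calculated rate has replaced it. We derive that rate, at leading order and for independent partons, when the rescattering is much softer than the hard process. The support of double distributions makes the sequential term vanish. What remains is the interference between scattering before and after the hard process. We obtain it in closed form for any hard process, with exact angular and colour dependence, in terms of gluon and quark generalised parton distributions. The rate is set by the incoming colour charge and has no Rutherford peak around the outgoing jets. It can be added to the dipoles of a parton shower without any beam-association rule.

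## 1 Introduction

A hadronic collision contains many parton–parton interactions, and one parton may take part in more than one of them. Corke and Sjöstrand [1] built the first complete event-generator model of such rescattering. A scattered parton is assigned to one of the beams, put on shell, and allowed to collide with the other beam at a lower $p_\perp$.

They identify three weak points in this construction. The on-shell approximation is not obviously compatible with the size of the hadrons. The beam assignment is a matter of choice. Rescattering that precedes the hard process is not represented, so its effect on primordial $k_\perp$ could not be studied. Diehl, Ostermeier and Schäfer [2] later argued that the on-shell picture fails, since a parton leaving at finite rapidity cannot catch up with either beam.

In this article we calculate the rate that takes the place of the on-shell ansatz, for strongly ordered scales. The main result is eq. (22). It holds for any hard process and includes both time orderings and all interferences. It settles the three points above in this region, and shows that the ansatz is correct in one limit and too singular by three powers of the angle in another.

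Section 2 reviews earlier work, and Section 3 gives the soft limit of the existing model. The calculation is in Section 4, its consequences in Section 5, and a summary in Section 6. All results are analytical.

## 2 Rescattering Physics

The probabilistic $3\to3$ cross section goes back to Paver and Treleani [3]. It was later extended to many collisions, with support from an analysis of small-angle scattering; see [4] and references therein. Its place in Pythia is reviewed in [5].

In nuclei the same process is known as double-hard scattering, and is part of the twist-four cross section [6]. It interferes with radiation followed by soft scattering [7]. Osborne and Wang [8] expressed the matrix elements through generalised parton distributions (GPDs) of two different nucleons, leaving aside the term where both partons come from the same nucleon. Recent work relates this expansion to the colour glass condensate [9].

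The calculation closest to ours is that of Armesto et al. [10]. They treat one incoming and one outgoing parton in a medium whose fields are uncorrelated at different light-cone times, and find that purely final-state terms disappear when the medium is thin. Initial–final interference also underlies fully coherent energy loss [11].

A proton is neither a long medium nor a thin one. Its partons of momentum fraction $x$ extend over the whole formation time of the process that probes that $x$, so their time correlation must be kept exactly. The information needed is in the double-distribution representation of GPDs [12,13]. Longitudinal Fourier transforms of GPDs have been studied as images of hadrons [14]. What is new here is the use of their support to evaluate the time-ordered rescattering integrals, and the rate that follows.

## 3 Rescattering in Pythia 8

Beam A moves along $+z$. Beam B moves along $-z$, with light-cone momentum $P\equiv P^-=\sqrt{s/2}$. Partons $a\in\mathrm A$ and $b\in\mathrm B$ collide at a hard scale $Q$, and $b$ has momentum fraction $x_b$. The outgoing coloured partons are labelled $l$. We consider one further parton from B; rescattering on A is the mirror image and is to be added.

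The observable is the flavour-summed density of soft partons per hard event, inclusive over the recoil of the hard system. A soft parton has transverse momentum $k$, rapidity $y$, azimuth $\varphi$ and $k^+=\omega$. With $v_l=p_{l\perp}/p_l^+$, define

$$
\kappa_l=k-\omega v_l,\quad \epsilon=\frac{k^2}{2\omega},\quad \epsilon_l=\frac{\kappa_l^2}{2\omega},\quad x=\frac{\epsilon}{P}=\frac{|k|e^{-y}}{\sqrt s},\quad x_l=\frac{\epsilon_l}{P}. \tag{1}
$$

Regarding transverse vectors as complex numbers,

$$
\frac{\kappa_l}{k}=1-z_l,\qquad z_l=e^{y-y_l+i(\varphi_l-\varphi)},\qquad x_l=x\,|1-z_l|^2 . \tag{2}
$$

Close to jet $l$, $|1-z_l|$ is the usual distance $\Delta R$.

In [1], parton $l$ scatters on a beam parton with colour Casimir $C$. For a soft recoil, the mass-shell conditions give that parton the fraction $x_l$, and $\hat t=-\kappa_l^2$. The cross section is $d\hat\sigma/d\hat t=4\pi\alpha_s^2C_lC/[(N_c^2-1)\hat t^2]$, and the measure is $(dx_l/x_l)\,|d\hat t|=dy\,d^2k/\pi$. Above the screening scale $p_{\perp0}$ the model therefore gives

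$$
\frac{dN_{[1]}}{dy\,d^2k}=\frac{4\alpha_s^2}{(N_c^2-1)\,\sigma_{\rm eff}}\sum_{l\in\mathrm A}\frac{C_l}{\kappa_l^4}\,x_l\big[C_A\,g(x_l)+C_F\,\Sigma(x_l)\big]. \tag{3}
$$

Here $\Sigma$ is the sum of quark and antiquark densities, and the sum runs over partons assigned to beam A. The impact-parameter average gives the same $\sigma_{\rm eff}$ as in double parton scattering.

## 4 Rescattering in QCD

### 4.1 Approximations

Three approximations define the accuracy of the calculation.

1. **One rescattering.** We work at lowest order in $\alpha_s$ and keep the first power correction, twist four. The momenta $|k|$ and $|\kappa_l|$ are perturbative.
2. **Strong ordering.** We take $\omega\ll p_a^+,p_l^+$, $|k|\ll Q$ and $x,x_l\ll x_b$, and drop powers of these ratios and of $x$. At fixed rapidities all of them follow from $|k|/Q\to0$.
3. **Independent partons.** The extra parton is uncorrelated with $b$ in colour, spin and momentum. The two-parton matrix element is then a product of two GPDs, obtained by inserting a one-proton state between the two bilinear operators [2,15].

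The third approximation is the standard mean-field description of multiparton interactions. In double parton scattering the inserted proton keeps its longitudinal momentum. Here we must let that momentum change.

### 4.2 Rescattering and GPDs

We use $t=x^+$ as time and the gauge $A^+=0$, with the hard vertex at the transverse origin. The gluons of B form a field $A^-(t,x_\perp)$. A $t$-dependent gauge transformation sets $A^-(t,0)=0$.

A gluon near the origin then feels the potential $-x_\perp\cdot\mathcal E(t)$. The force $\mathcal E_j$ is $g$ times the field strength $F^{-j}$, a Hermitian matrix in the adjoint representation. Higher transverse gradients average to zero at first order in the field, by colour neutrality, and are of higher twist at second order.

For unpolarised protons, the third approximation gives

$$
\langle\mathcal E_j(s)\mathcal E_m(t)\rangle=\delta_{jm}\,\mathcal N_g\,w_g(s,t),\qquad \mathcal N_g=\frac{2\pi^2\alpha_sC_A}{(N_c^2-1)\,\sigma_r}, \tag{4}
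$$

times the unit colour matrix. For gluons, and later for quarks, $w$ is defined by

$$
\int ds\,dt\;e^{iP(x's-xt)}\,w(s,t)=H(x,x'). \tag{5}
$$

Here $H(x,x')$ is the GPD at $X=(x+x')/2$ and skewness $\xi=(x-x')/2$, with $H_g(x,x)=xg(x)$ and $H_q(x,x)=\Sigma(x)$. The ordering of the fields is immaterial on the light cone [16], so eq. (4) applies whether they sit in the amplitude or in its conjugate.

The normalisation is obtained as follows. The colour- and index-summed gluon bilinear, Fourier transformed in $s-t$, equals $2\pi PH_g$ [13]. The inserted state has the measure $dP'/(4\pi P)\;d^2\Delta/(2\pi)^2$. Its $P'$ integral is the Fourier integral in $\xi$, and the GPD of $b$ stays at zero skewness because $|\xi|\ll x_b$. The double transform is thus $\pi H_g/\sigma_r$, where

$$
\frac1{\sigma_r}=\int\frac{d^2\Delta}{(2\pi)^2}\,\mathcal F_b(\Delta)\,\mathcal F(\Delta)
$$

contains the transverse form factors of the two partons. Multiplying by $g^2C_A/[2(N_c^2-1)]$ gives eq. (4). We use one $\sigma_r$ for brevity; everything below also holds separately for each $\Delta$ and each parton species.

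We now use the double-distribution representation [12,13],

$$
H=\int_{|\beta|+|\alpha|\le1}d\beta\,d\alpha\;\delta(X-\beta-\alpha\xi)\,f(\beta,\alpha). \tag{6}
$$

The function $f$ is real and even in $\alpha$, and for gluons it is also even in $\beta$. The $D$-term is smaller by a power of $x$ and has been dropped.

To invert eq. (5), note that $x's-xt=X(s-t)-\xi(s+t)$. The $\xi$ integral then gives a delta function:

$$
w(s,t)=\frac P\pi\int d\beta\,d\alpha\;f(\beta,\alpha)\,e^{-i\beta P(s-t)}\,\delta\big(s+t-\alpha(s-t)\big). \tag{7}
$$

Since $|\alpha|\le1$, this requires $|s+t|\le|s-t|$. Hence

$$
w(s,t)=0\qquad\text{for}\quad st>0 . \tag{8}
$$

The two fields must lie on opposite sides of the proton, however far they reach. The finite range of $\xi$ and the proton radius blur this statement only over the Lorentz-contracted thickness, which is small compared with $1/(xP)$.

The same argument applies to parton $b$. Its two fields are separated by a time of order $1/(x_bP)$ and must enclose the origin. The hard vertex is therefore at $t=0$ to our accuracy.

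Equation (7) also gives $w(-s,-t)=w(s,t)^*$, with $w_g$ real. The two allowed quadrants thus contribute complex conjugate amounts to eq. (5), and

$$
2\,\mathrm{Re}\int_0^\infty\! ds\int_{-\infty}^0\! dt\;e^{iP(x's-xt)}\,w(s,t)=H(x,x'). \tag{9}
$$

### 4.3 Radiation in the Field of the Beam

The soft parton may be a recoiling constituent of B or radiation deflected by B. These are the same final state, so we calculate them together, as emission in the background field.

The hard partons act as eikonal charges $T_n$, with $T_a+T_b=\sum_lT_l$. Parton $a$ is present for $t<0$, and the partons $l$ for $t>0$. We denote these ranges by step functions $\theta_n$, and set $v_a=0$, $\kappa_a=k$, $\epsilon_a=\epsilon$. Parton $b$ does not couple in this gauge.

We start from the linearised Yang–Mills equation for the emitted field [10,17],

$$
\Box A^i-2ig[A^-,\partial^+A^i]=\mathcal J^i-\frac{\partial^i}{\partial^+}\mathcal J^+ ,
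$$

where $\mathcal J$ is the covariantly conserved current of the hard partons. At fixed $\omega$ this is a Schrödinger equation. With $\partial_j=\partial/\partial k_j$ and the field rescaled to $\phi$, it reads

$$
i\dot\phi=(\epsilon-i\mathcal E_j\partial_j)\phi-\sum_n\theta_n\frac{\kappa_n}{2\omega}e^{-i(\epsilon-\epsilon_n)t}\,T_n(t),\qquad \dot T_n=it\,v_n\!\cdot\mathcal E\;T_n . \tag{10}
$$

The second equation is the colour precession along the path $x_\perp=v_nt$. The overall Wilson lines of the hard partons are unitary and drop out of the colour sum.

For $\chi=e^{i\epsilon t}\phi$ and $D_j=\partial_j-itk_j/\omega$, eq. (10) becomes

$$
\dot\chi=-\mathcal E_jD_j\chi+i\sum_n\theta_n\frac{\kappa_n}{2\omega}e^{i\epsilon_nt}\,T_n(t). \tag{11}
$$

Each charge carries a bound cloud $\Phi_n=e^{i\epsilon_nt}\,T_n(t)\,\kappa_n/\kappa_n^2$. The radiation is what remains, $\psi=\chi-\sum_n\theta_n\Phi_n$, and

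$$
\frac{dN}{dy\,d^2k}=\frac{\alpha_s}{\pi^2}\,\big\langle|\psi(\infty)|^2\big\rangle .
$$

Define $S_{ij}(k)=\partial_j(k_i/k^2)=(\delta_{ij}-2k_ik_j/k^2)/k^2$. Then

$$
D_j\Phi_{n,i}=e^{i\epsilon_nt}S_{ij}(\kappa_n)\,T_n-itv_{n,j}\Phi_{n,i}.
$$

On inserting $\chi=\psi+\sum_n\theta_n\Phi_n$ in eq. (11), the last term cancels the precession contained in $\dot\Phi_n$. The rest of $\dot\Phi_n$ cancels the source. For $t\ne0$ we are left with

$$
\dot\psi_i=-\mathcal E_jD_j\psi_i-\sum_n\theta_n\,e^{i\epsilon_nt}S_{ij}(\kappa_n)\,\mathcal E_jT_n(t),\qquad\psi(-\infty)=0. \tag{12}
$$

Since $\chi$ is continuous, $\psi$ jumps at $t=0$ by the ordinary soft current

$$
J=T_a\frac{k}{k^2}-\sum_lT_l\frac{\kappa_l}{\kappa_l^2}. \tag{13}
$$

Without the field, this gives the usual bremsstrahlung pattern. With it, the part of $D_j$ proportional to $t$ is a pure phase, and

$$
\partial_t|\psi|^2=-\partial_j\big(\psi^\dagger\mathcal E_j\psi\big)-2\,\mathrm{Re}\sum_n\theta_n\,e^{i\epsilon_nt}\,\psi_i^\dagger S_{ij}(\kappa_n)\mathcal E_jT_n . \tag{14}
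$$

We need the terms of second order in $\mathcal E$, both real and virtual.

The sum of these terms is insensitive to the exact position of the hard vertex. In eqs. (10) and (11) the field acts on $\chi$, which is continuous, and on the charges with a coefficient proportional to $t$. The response to a kick is therefore continuous as the kick moves through $t=0$. Displacing the vertex by $1/(x_bP)$ only gives corrections of the kind dropped in Section 4.1. For the same reason, any weight of $w$ on the boundary $st=0$ can be counted with the quadrants $st<0$.

### 4.4 The Sequential Term

Equation (12) contains the amplitude for parton $l$ to scatter after the hard process,

$$
\rho_{l,i}=-\int_0^\infty ds\,e^{i\epsilon_ls}S_{ij}(\kappa_l)\mathcal E_j(s)T_l .
$$

Its square is

$$
\langle|\rho_l|^2\rangle=\frac{2C_l\,\mathcal N_g}{\kappa_l^4}\int ds\,dt\;\theta(s)\theta(t)\,e^{i\epsilon_l(s-t)}\,w_g(s,t). \tag{15}
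$$

Without the step functions, this would reproduce the gluon term of eq. (3), with $\sigma_r$ in place of $\sigma_{\rm eff}$. By eq. (8), however, **it vanishes**. So does every other term with both fields on the same side of the hard vertex.

To see where the on-shell approximation fails, write $\theta=(1+\mathrm{sgn})/2$. The constant corresponds to the pole of the intermediate propagator, and the sign function to its principal value. The pole terms contribute $H_g(x_l,x_l)/4$ to the integral, and the mixed terms cancel.

In a long medium with short-range correlations, $\mathrm{sgn}\,s\;\mathrm{sgn}\,t=+1$. The principal values then double the pole term, which gives the classical probability for crossing half of the medium. In a proton, $\mathrm{sgn}\,s\;\mathrm{sgn}\,t=-1$, and they cancel it. This is a quantitative form of the objection in [2].

There is no conflict with positivity. The vacuum contraction of the two fields belongs to the ordinary radiative corrections and is not part of a GPD. The remainder includes the emission and absorption of gluon pairs, and is not a positive kernel.

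### 4.5 The Gluon Term

Only terms with one field at $t<0$ and one at $s>0$ survive. To first order in the earlier field, $\psi(0^+)=J+\rho_a$, where

$$
\rho_{a,i}=-\int_{-\infty}^0dt\,e^{i\epsilon t}S_{im}(k)\,\mathcal E_m(t)\,T_a . \tag{16}
$$

We insert this in eq. (14), keep the terms linear in $\rho_a$, integrate over $s>0$, and average with eq. (4). Let $c_l=\langle T_a\cdot T_l\rangle$ be the colour correlation in the hard process, and write $S\!:\!S'=S_{ij}S'_{ij}$. The result is

$$
\delta|\psi|^2=2\mathcal N_g\int_0^\infty\!ds\int_{-\infty}^0\!dt\;w_g(s,t)\Big\{\partial_j\big[\cos(\epsilon t)\,S_{ij}(k)\,\langle T_a\!\cdot\!J_i\rangle\big]+\sum_lc_l\cos(\epsilon_ls-\epsilon t)\,S(k)\!:\!S(\kappa_l)\Big\}. \tag{17}
$$

Both time integrals have the form of eq. (9), so no principal values remain. With $G(x)=H_g(x,0)$,

$$
\delta|\psi|^2=\mathcal N_g\Big\{\partial_j\Big[G(x)\,S_{ij}(k)\Big(C_a\frac{k_i}{k^2}-\sum_lc_l\frac{\kappa_{l,i}}{\kappa_l^2}\Big)\Big]+\sum_lc_l\,H_g(x,x_l)\,S(k)\!:\!S(\kappa_l)\Big\}. \tag{18}
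$$

The derivative is taken at fixed $\omega$, so $\partial_jG=2k_jG'/k^2$ with $G'\equiv x\,dG/dx$. We also need

$$
\partial_jS_{ij}=0,\quad S_{ij}k_j=-\frac{k_i}{k^2},\quad S(k)\!:\!S(\kappa_l)=\frac2{k^4}\mathrm{Re}\frac1{(1-z_l)^2},\quad\frac{k\cdot\kappa_l}{\kappa_l^2}=\mathrm{Re}\frac1{1-z_l}.
$$

These give

$$
\delta|\psi|^2=\frac{2\mathcal N_g}{k^4}\bigg\{C_a(G-G')+\sum_lc_l\,\mathrm{Re}\bigg[\frac{H_g(x,x_l)-G}{(1-z_l)^2}+\frac{G'}{1-z_l}\bigg]\bigg\}. \tag{19}
$$

### 4.6 The Quark Term

A quark field $\Psi(t)$ moving with B obeys $\gamma^+\Psi=0$, and so couples only to transverse gluons. It converts a gluon into a quark with the same $\omega$ and $k$. The matrix element is $V=g\,\bar u\gamma^iT^c\Psi/(2\omega)$, up to a phase, and we include the analogous antiquark term in $V$. The colour current of $\Psi$ averages to zero.

The spin sum and colour average give

$$
V^\dagger V\to\frac{g^2\,\delta_{ij}\delta^{cd}}{8N_c\,\omega}\,\bar\Psi\gamma^-\Psi .
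$$

As in Section 4.2, the double Fourier transform of the bilinear is $2\pi H_q/(P\sigma_r)$. Using $1/(\omega P)=2x/k^2$,

$$
\langle V^\dagger(t)V(s)\rangle=\mathcal N_q\,w_q(s,t),\qquad\mathcal N_q=\frac{4\pi^2\alpha_sC_F}{(N_c^2-1)\,\sigma_r}\,\frac{x}{k^2}.
$$

Let $\chi_q$ be the quark amplitude. The equations of motion are $\dot\psi=-iV^\dagger\chi_q$ and $\dot\chi_q=-iV(\psi+\sum_n\theta_n\Phi_n)$. Conversion of free radiation does not change the number of partons, so

$$
\partial_t\big(|\psi|^2+|\chi_q|^2\big)=2\,\mathrm{Re}\sum_n\theta_n\,\chi_q^\dagger(-iV)\Phi_n . \tag{20}
$$

Terms with both fields on the same side vanish as before. In the others we insert

$$
\chi_q(0)=-i\int_{-\infty}^0dt\,e^{i\epsilon t}\,V(t)\,T_a\frac{k}{k^2},
$$

and eq. (9) gives

$$
\delta\big(|\psi|^2+|\chi_q|^2\big)=\frac{\mathcal N_q}{k^2}\sum_lc_l\,H_q(x,x_l)\,\mathrm{Re}\frac1{1-z_l}. \tag{21}
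$$

### 4.7 The Complete Rate

Set $c_b=-\langle T_a\cdot T_b\rangle$ and $z_b=\infty$. Colour conservation gives $\sum_jc_j=C_a$, where $j$ runs over $b$ and all $l$. Equations (19) and (21) then combine into

$$
\boxed{\;\frac{dN_{\rm resc}}{dy\,d^2k}=\frac{4\alpha_s^2}{(N_c^2-1)\,\sigma_r\,k^4}\sum_jc_j\,\big[C_AF_g(z_j)+C_FF_q(z_j)\big]\;} \tag{22}
$$

with

$$
F_g(z)=G-G'+\mathrm{Re}\bigg[\frac{H_g(x,x|1-z|^2)-G}{(1-z)^2}+\frac{G'}{1-z}\bigg], \tag{23}
$$

$$
F_q(z)=x\,H_q(x,x|1-z|^2)\;\mathrm{Re}\frac1{1-z}. \tag{24}
$$

No model for the GPDs has been used, and they are needed only for $X\ge|\xi|$.

There are two checks. First, if parton $a$ continues undeflected and with unchanged colour, there is one dipole, with $c=C_a$ and $z=0$. All skewed terms cancel, leaving $F_g=xg(x)$ and $F_q=x\Sigma(x)$. This is the Rutherford rate, with the normalisation obtained independently in eq. (3).

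Second, if $H_g$ is constant, the gluon field is confined to $t=0$, and $F_g=xg$ for all $z$. This agrees in form with the coherent limit of [10], their eq. (23), expanded to second order in the momentum transfer.

## 5 Results

### 5.1 Parton Level

We illustrate with the gluon term, which dominates at small $x$. For $xg\propto x^{-\lambda}$, the GPD of Shuvaev et al. [18] is $H_g(x,\rho x)=xg(x)\,h(\rho)$, where

$$
h(\rho)=\frac{\Gamma(4+2\lambda)}{\Gamma(2+\lambda)^2}\int_0^1du\,\frac{[u(1-u)]^{1+\lambda}}{[u+(1-u)\rho]^{\lambda}},\qquad R\equiv h(0)=\frac{\Gamma(4+2\lambda)}{\Gamma(2+\lambda)\Gamma(4+\lambda)}. \tag{25}
$$

Writing $1-z=re^{i\vartheta}$ and $K=(1+\lambda)R$, eq. (23) becomes

$$
\hat F(z)\equiv\frac{F_g(z)}{xg(x)}=K-\frac{R-h(r^2)}{r^2}\cos2\vartheta-\frac{\lambda R}{r}\cos\vartheta . \tag{26}
$$

For $\lambda=0,\ 0.2,\ 0.3$ one has $K=1,\ 1.42,\ 1.68$. A dipole contributes $\hat F=1$ when its end $j$ is far forward of the soft parton, and $\hat F=K$ when it is far backward.

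The table compares the two rates in units of $4\alpha_s^2C_A\,xg(x)/[(N_c^2-1)k^4]$. In the second row we use $c_1=C_a-C_A/2$ for the forward jet, as appropriate for octet exchange.

| Position of the soft parton | Eq. (3), times $\sigma_{\rm eff}$ | Eq. (22), times $\sigma_r$ |
|---|---|---|
| Close to jet $l$, averaged over $\vartheta$ | $C_l\,r^{-4-2\lambda}$ | finite |
| Between the jets of a small-angle scattering | $C_a$ | $C_a+\tfrac12C_A(K-1)$ |
| Backward of all jets | $\sum_{l\in\mathrm A}C_l$ | $C_a+c_b(K-1)$ |
| Forward of all jets, or colourless final state | $0$ | $C_aK$ |

The second row shows that the probabilistic formula is right for small-angle scattering on a flat gluon distribution, apart from the geometrical factor. This reconciles [3,4] with [2].

Near a jet the formula fails. At $r=0.4$ and $\lambda=0.2$, eq. (3) has an enhancement $r^{-4-2\lambda}\approx56$. The $\vartheta$ average of eq. (26) is instead equal to $K$ at every $r$, and the strongest singularity is an integrable $1/r$.

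The geometrical factor also differs. With a common form factor, $1/\sigma_r$ is the integral of $\mathcal F^2$, while $1/\sigma_{\rm eff}$ is that of $\mathcal F^4$. Thus $\sigma_r\le\sigma_{\rm eff}$, with $\sigma_r=\sigma_{\rm eff}/2$ for a Gaussian proton.

### 5.2 Beam Association

Equation (22) leaves no freedom to assign partons to beams. Rescattering on B belongs to the dipoles that end on the incoming parton from A, and conversely. A dipole between two outgoing partons receives no contribution.

This changes the process dependence. For a flat gluon distribution the gluon term is proportional to $C_a$, whatever the final state. It is then $9/4$ times larger in $gg\to q\bar q$ than in $q\bar q\to gg$, whereas eq. (3) gives $4/9$. Ordinary multiparton interactions do not depend on the colour of the hard process, so this dependence distinguishes the two mechanisms in principle. We make no claim that it is easy to measure.

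### 5.3 Primordial $k_\perp$

Now consider $Z^0$ production, for which the relevant time ordering was left out of [1]. The gluons of B produce additional soft partons, at the rate in the last row of the table. One might expect the $Z^0$ to recoil against them.

Its momentum, however, is fixed at $t=0$. The later evolution is unitary and cancels from the $Z^0$ spectrum. Only terms with both fields at $t<0$ could contribute, and these vanish by eq. (8). The exception is a field within the duration $1/(x_bP)$ of the hard vertex itself.

Any broadening by one rescattering is therefore governed by partons with fractions of order $x_b$ or larger. Within our approximations, the growing density of partons at $x\ll x_b$ is not a source of primordial $k_\perp$.

### 5.4 Use in a Parton Shower

Let $Q_s^2=2\mathcal N_g\,xg(x)$. Adding the gluon term to the ordinary soft emission of the dipole $(a,j)$ gives

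$$
\frac{dN_{aj}}{dy\,d^2k}=\frac{\alpha_s\,c_j}{\pi^2k^2}\left[\frac{|z_j|^2}{|1-z_j|^2}+\frac{Q_s^2}{k^2}\,\hat F(z_j)\right]. \tag{27}
$$

At leading colour, $c_j=C_A/2$ for each colour partner of $a$, and $c_j=0$ otherwise. Although $\hat F$ is an interference term, the bracket is non-negative at all angles if $k^2\ge Q_s^2$ and $0\le\lambda\le0.3$.

To see this, note that $h$ is decreasing and convex, and that eq. (25) gives $-h'(0)=\lambda(2+\lambda)R$. Therefore $0\le[R-h(r^2)]/r^2\le\lambda(2+\lambda)R$, and

$$
\hat F\ge R\,\big(1-\lambda-\lambda^2-\lambda/r\big). \tag{28}
$$

For $r\ge1/2$ the right-hand side is positive. For $r<1/2$ we have $|z|>1/2$, so the first term in the bracket of eq. (27) exceeds $1/(2r)$. The second is at least $-\lambda R/r$, and $\lambda R<0.39$, so the sum is positive.

Equation (27) can thus serve as an emission probability with the existing dipole recoil. No new scattering subsystem is created. The transfer of momentum between subsystems in [1], and the vetoes it requires, are not needed for this contribution.

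## 6 Conclusions

We have derived the rate of soft partonic rescattering in proton–proton collisions from QCD, for independent partons and any hard process. The two fields of a parton bilinear must lie on opposite sides of the proton in light-cone time. This removes the sequential term on which the probabilistic model rests, and turns the remaining time integrals into GPDs.

The resulting eq. (22) replaces the on-shell ansatz in the strongly ordered region. It includes rescattering before the hard process, fixes the beam association, and identifies the limit in which the earlier formula holds. It also shows that rescattering on very soft partons does not generate primordial $k_\perp$.

The calculation does not cover a rescattering as hard as the primary process, partons with $x\gtrsim x_b$, or collisions between two partons that have both already scattered. Correlations inside the proton would add further twist-four terms. The hadron-level consequences require an implementation of eq. (27) and a retuning, which have not been attempted here.

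## References

[1] R. Corke and T. Sjöstrand, JHEP 01 (2010) 035, arXiv:0911.1909.

[2] M. Diehl, D. Ostermeier and A. Schäfer, JHEP 03 (2012) 089, arXiv:1111.0910; see Sec. 3.1.1 for rescattering.

[3] N. Paver and D. Treleani, Phys. Lett. B146 (1984) 252; Z. Phys. C28 (1985) 187.

[4] A. Accardi and D. Treleani, arXiv:hep-ph/0106306.

[5] T. Sjöstrand, arXiv:1706.02166.

[6] M. Luo, J. Qiu and G. Sterman, Phys. Rev. D50 (1994) 1951.

[7] X.-N. Wang and X. Guo, arXiv:hep-ph/0102230.

[8] J. Osborne and X.-N. Wang, arXiv:hep-ph/0204046.

[9] Y. Fu, Z.-B. Kang, F. Salazar, X.-N. Wang and H. Xing, arXiv:2611.18334.

[10] N. Armesto, H. Ma, M. Martínez, Y. Mehtar-Tani and C. A. Salgado, arXiv:1207.0984.

[11] S. Peigné, F. Arleo and R. Kolevatov, arXiv:1402.1671.

[12] D. Müller, D. Robaschik, B. Geyer, F.-M. Dittes and J. Hořejši, Fortsch. Phys. 42 (1994) 101; A. V. Radyushkin, arXiv:hep-ph/9810466.

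[13] M. Diehl, arXiv:hep-ph/0307382; see Sec. 3.9 for double distributions.

[14] S. J. Brodsky, D. Chakrabarti, A. Harindranath, A. Mukherjee and J. P. Vary, Phys. Lett. B641 (2006) 440.

[15] B. Blok, Yu. Dokshitzer, L. Frankfurt and M. Strikman, arXiv:1106.5533.

[16] M. Diehl and T. Gousset, Phys. Lett. B428 (1998) 359.

[17] F. Gelis and Y. Mehtar-Tani, Phys. Rev. D73 (2006) 034019.

[18] A. G. Shuvaev, K. J. Golec-Biernat, A. D. Martin and M. G. Ryskin, arXiv:hep-ph/9902410, eq. (22).
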